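\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{A short proof of the determinant criterion for extremal quasiconvex quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harutyunyan and Milton proved that a $d\times d$ quasiconvex quadratic form is extremal whenever its acoustic tensor has an irreducible extremal determinant. We deduce this theorem in a few lines from a classical identity for bordered determinants and a comparison of degrees. The argument needs only that the determinant be extremal and have no repeated factor, and it applies to rectangular matrices as well. Their criterion for $d=3$ follows at once. We also give short proofs of their two remaining theorems, on $3\times3$ forms whose acoustic determinant is zero or a perfect square.
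\end{abstract}

\section{Introduction}
\label{sec:1}

A homogeneously deformed elastic body can be stable only if no microstructure with the same boundary displacement has lower energy. This requirement on the energy density is Morrey's quasiconvexity \cite{Mor}, and Ball's polyconvexity \cite{Ball} is the standard sufficient condition for it. For a quadratic form $f(\xi)$, $\xi\in\mathbb R^{d\times n}$, both notions are algebraic. Write
$$f(x,y)=f(x\otimes y)=x^TT(y)x,\qquad x\in\mathbb R^d,\quad y\in\mathbb R^n.$$
The symmetric $d\times d$ matrix $T(y)$, whose entries are quadratic forms in $y$, is the \textit{acoustic tensor} of $f$. The form $f$ is quasiconvex exactly when $f(x,y)\geq0$ for all $x,y$, and polyconvex exactly when $f(x,y)$ is a sum of squares of bilinear forms, see \cite[Section 5.3.2]{Dac}. Terpstra \cite{Ter} showed that the two notions agree if $\min(d,n)\leq2$ and differ otherwise. In the theory of composites, the search for the best bounds given by the translation method led Milton \cite{Mil} to the following class.

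\begin{Definition}
\label{def:form}
A quasiconvex quadratic form $f$ is extremal if the only bilinear form $b$ with $f(x,y)\geq b(x,y)^2$ for all $x,y$ is $b=0$.
\end{Definition}

The main theorem of Harutyunyan and Milton \cite[Theorem 2.4]{HM} states that, for $n=d\geq3$, a quasiconvex $f$ is extremal if $P=\det T$ is an irreducible extremal polynomial. Their proof starts by showing that subtracting a square from $f$, while preserving quasiconvexity, lowers $P$ by a constant multiple $\alpha P$. It then treats $\alpha=0$ and $\alpha>0$ separately. In the second case it constructs an auxiliary form with zero determinant, factors the cofactor matrix of that form by an inductive lemma on polynomial matrices of rank one, and arrives at a factorization of $P$. To weaken the irreducibility assumption for $d=3$, they also determine the signs of the diagonal cofactors and go through three normal forms of the cofactor matrix.

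Later work has concentrated on $d=n=3$. Harutyunyan and Hovsepyan \cite{HH}, using the results of \cite{HM} as an input, showed that $f$ spans an extreme ray if $P$ is extremal and not a square. They also showed that $f$ is polyconvex if $P\equiv0$. Harutyunyan and Amirkhanyan \cite[Theorem 2.4]{HA} observed that $f$ is polyconvex whenever $P$ is a square. They deduce this from a theorem of Quarez \cite{Qua}, which we quote from their paper: a nonnegative $3\times3$ biquadratic form with infinitely many real projective zeros is a sum of squares. Blekherman, Rai\c{t}\u{a}, Shankar and Sinn \cite{BRSS} showed that the determinant of an extremal form need not be extremal. For general $d$ we know of no proof of the criterion other than the original one.

Our aim is to give a simpler proof. We keep the first step of \cite{HM} and replace all the rest by one observation. If $f(x,y)\geq(s(y)\cdot x)^2$, then $P$ divides the square of each component of the vector $T_{cof}\,s$, and these components have lower degree than $P$. No case distinction, auxiliary form or matrix factorization is needed. The divisibility comes from a classical identity of Jacobi and Sylvester, which Hesse used in the study of determinantal curves, see \cite[Section 4.1]{Dol}. The complete proof consists of Lemma~\ref{lem:det} and Section~\ref{sec:4}. The remaining material serves only to recover the three-dimensional theorems of \cite{HM}.

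\section{Square-free extremal determinants: The main results}
\label{sec:2}

All polynomials have real coefficients, and irreducibility is understood over $\mathbb R$.

\begin{Definition}
\label{def:poly}
A nonnegative homogeneous polynomial is extremal if it is not the sum of two linearly independent nonnegative polynomials. A polynomial is square-free if it is nonzero and is not divisible by the square of a nonconstant polynomial.
\end{Definition}

Thus, if $P$ is extremal and a polynomial $q$ satisfies $0\leq q\leq P$, then $q$ is a constant multiple of $P$. If $P$ is square-free and divides $w^2$, then $P$ divides $w$ by unique factorization. Irreducible polynomials are square-free, so the following theorem contains \cite[Theorem 2.4]{HM}.

\begin{Theorem}
\label{th:main}
Let $f$ be a quasiconvex quadratic form on $\mathbb R^{d\times n}$ with acoustic tensor $T(y)$. If $\det T(y)$ is a square-free extremal polynomial, then $f$ is extremal.
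\end{Theorem}

\textbf{Example.} Repeated factors cannot be allowed. As noted in \cite{HM}, the convex form $\xi_{11}^2+\xi_{22}^2+\xi_{33}^2$ has the extremal determinant $y_1^2y_2^2y_3^2$.\medskip

The next three theorems contain Theorems 2.5, 2.6 and 2.7 of \cite{HM}, respectively.

\begin{Theorem}
\label{th:nonsquare}
Let $f$ be a quasiconvex quadratic form on $\mathbb R^{3\times3}$. If $\det T(y)$ is extremal and is not a perfect square, then $f$ is extremal.
\end{Theorem}

\begin{Theorem}
\label{th:plane}
Let $f$ be a quasiconvex quadratic form on $\mathbb R^{3\times3}$. If $\det T(y)$ vanishes on a plane through the origin, in particular if it vanishes identically, then $f$ is polyconvex.
\end{Theorem}

\begin{Theorem}
\label{th:square}
Let $f$ be a quasiconvex quadratic form on $\mathbb R^{3\times3}$. If $\det T(y)$ is a perfect square, then $f$ is extremal or polyconvex.
\end{Theorem}

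The last two statements are not new. Both follow from Quarez's theorem, which moreover gives polyconvexity in Theorem~\ref{th:square} in all cases \cite{HA}. We prove them directly, so that all four theorems of \cite{HM} are obtained without using any result of \cite{HM,HH,HA,Qua}.

\section{Auxiliary lemmas}
\label{sec:3}

Theorem~\ref{th:main} needs only the following two classical identities.

\begin{Lemma}
\label{lem:det}
Let $T$ be a symmetric $d\times d$ matrix and $s$ a column vector, both with polynomial entries, and assume $P=\det T\not\equiv0$. Let $A$ be the cofactor matrix of $T$, and put $w=As$ and $q=s^TAs$. Then
\begin{equation}
\label{eq:update}
\det(T-ss^T)=P-q,
\end{equation}
and there are polynomials $D_1,\dots,D_d$ such that
\begin{equation}
\label{eq:key}
w_i^2=qA_{ii}-PD_i.
\end{equation}
\end{Lemma}

\begin{proof}
Since $T^{-1}=A/P$, we have $\det(T-ss^T)=P(1-s^TT^{-1}s)=P-q$. Let $e_i$ be the $i$th coordinate vector. Taking the Schur complement of $T$ gives
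$$
D_i:=\det\begin{bmatrix}T&s&e_i\\ s^T&0&0\\ e_i^T&0&0\end{bmatrix}
=P\det\left(-\frac1P\begin{bmatrix}q&w_i\\ w_i&A_{ii}\end{bmatrix}\right)
=\frac{qA_{ii}-w_i^2}{P},
$$
and $D_i$ is a polynomial, being the determinant of a polynomial matrix.
\end{proof}

For $d=3$ we also use two classical theorems on sums of squares.

\begin{Theorem}[Hilbert \cite{Hil}]
A nonnegative homogeneous polynomial of degree at most four in three variables is a sum of squares of polynomials.
\end{Theorem}

\begin{Theorem}[Terpstra \cite{Ter}]
A nonnegative biquadratic form on $\mathbb R^2\times\mathbb R^n$ is a sum of squares of bilinear forms.
\end{Theorem}

The last lemma, needed for Theorem~\ref{th:plane}, is the well-known semidefinite version of Finsler's lemma \cite{Fin}. We recall its proof.

\begin{Lemma}
\label{lem:finsler}
Let $Q$ and $H$ be quadratic forms, with $H$ indefinite. If $Q\geq0$ wherever $H=0$, then $Q-\lambda H$ is positive semidefinite for some $\lambda\in\mathbb R$.
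\end{Lemma}

\begin{proof}
Let $H(a)=1$ and $H(b)=-1$. The polynomial $t\mapsto H(a+tb)$ has two real roots $\tau$ and $-1/\tau$, so
$$(1+\tau^2)\big(Q(a)+Q(b)\big)=Q(a+\tau b)+\tau^2Q(a-b/\tau)\geq0.$$
Hence $\sup_{H(b)=-1}(-Q(b))\leq\inf_{H(a)=1}Q(a)$. By homogeneity, any $\lambda$ between these two numbers has the required property.
\end{proof}

\section{Extremal forms in arbitrary dimension}
\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $f(x,y)\geq(s(y)\cdot x)^2$ for all $x,y$, where $s$ is a vector of linear forms. We must show that $s=0$. Let $P,A,w,q$ be as in Lemma~\ref{lem:det}.

The matrices $T$ and $T-ss^T$ are positive semidefinite for every $y$, and hence so is the cofactor matrix $A$. With (\ref{eq:update}) this gives
\begin{equation}
\label{eq:between}
0\leq q\leq P.
\end{equation}
As $P$ is extremal, $q$ is a constant multiple of $P$. By (\ref{eq:key}), $P$ then divides each $w_i^2$, and being square-free it divides each $w_i$. But
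$$\deg w_i\leq2(d-1)+1<2d=\deg P.$$
Therefore $w=0$. Thus $Ps=TAs=Tw=0$, and so $s=0$.
\end{proof}

\section{Quadratic forms in dimension $d=3$}
\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{th:nonsquare}]
By Theorem~\ref{th:main} it is enough to show that $P=\det T$ is square-free. This is a standard use of Hilbert's theorem, cf.\ \cite{CLR,HM}. As $P$ is not a square, it is nonzero. Suppose $P=p^2R$ with $p$ nonconstant. Then $R$ is a nonnegative ternary form of degree at most four, so $R=\sum_jR_j^2$ and $P=\sum_j(pR_j)^2$. By extremality, a nonzero term of this sum is a positive multiple of $P$. Hence $P$ is a square, a contradiction.
\end{proof}

In the next proof we write $f$ as a quadratic form in the bilinear forms that vanish along a curve of its zeros. Projecting away from real zeros in this way is a familiar device in the theory of sums of squares, cf.\ \cite{BSV}.

\begin{proof}[Proof of Theorem~\ref{th:plane}]
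Invertible linear changes of $x$ and of $y$ preserve nonnegativity and sums of squares, so we may take the plane to be $y_3=0$. Put $z=(y_1,y_2)$ and expand
$$f(x,y)=f_0(x,z)+y_3f_1(x,z)+y_3^2f_2(x).$$
By Terpstra's theorem $f_0=|B(z)x|^2$, where $B$ is a matrix of linear forms with three columns. Since $B^TB=T(z,0)$ is singular for all $z$, the rank of $B$ is at most two. Cramer's rule gives a nonzero vector $v(z)$ of binary forms of a common degree $k\leq2$ with $Bv=0$. Choose $v$ with $k$ minimal.

The components of $v$ span all binary forms of degree $k$. Indeed, if their span is one-dimensional, then $k=0$ by minimality. The only other possibility to exclude is a two-dimensional span with $k=2$. After a change of $x$ we would then have $v=(v_1,v_2,0)$, with $v_1,v_2$ coprime by minimality. The relations $B_{j1}v_1+B_{j2}v_2=0$, in which $B_{j1},B_{j2}$ are linear, would force $B_{j1}=B_{j2}=0$. Thus $Be_1=0$, contrary to minimality.

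After a change of $x$ we may therefore assume that $v$ is
$$(1,0,0),\qquad(y_1,y_2,0)\qquad\text{or}\qquad(y_1^2,y_1y_2,y_2^2).$$
The polynomial $f(v(z),y)$ is nonnegative and vanishes for $y_3=0$, whence
\begin{equation}
\label{eq:f1}
f_1(v(z),z)\equiv0.
\end{equation}

\textbf{Case 1: $k=0$.} Here $T_{11}=\gamma y_3^2$ with $\gamma\geq0$. The inequalities $T_{1j}^2\leq T_{11}T_{jj}$ give $T_{1j}=\gamma y_3l_j(y)$ for $j=2,3$, with $l_j$ linear. The form
$$f(x,y)-\gamma(x_1y_3+x_2l_2+x_3l_3)^2$$
then does not involve $x_1$. It is nonnegative, because for $y_3\neq0$ one can choose $x_1$ to make the square vanish. By Terpstra's theorem it is a sum of squares, and so is $f$.

\textbf{Case 2: $k=1$ or $k=2$.} Define
$$
r(x,z)=\begin{cases}
(-x_3y_2,\ x_3y_1,\ x_1y_2-x_2y_1)&\text{if }k=1,\\
(x_1y_2-x_2y_1,\ x_2y_2-x_3y_1)&\text{if }k=2.
\end{cases}
$$
Then $r(v(z),z)=0$. If $k=1$ and $x_3\neq0$, the linear map $z\mapsto r$ is onto the plane $x^\perp$. If $k=2$ and $x_1x_3\neq x_2^2$, it is onto $\mathbb R^2$.

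The substitution $x=v(z)$ maps the $6$-dimensional space of bilinear forms in $(x,z)$ onto the binary forms of degree $k+1$. Its kernel has dimension $4-k$, so it is spanned by the $r_j$. The same substitution maps the $12$-dimensional space of forms quadratic in $x$ and linear in $z$ onto the binary forms of degree $2k+1$. This kernel has dimension $10-2k$, and it is spanned by the products $x_ir_j$. Indeed, for $k=1$ the eight products other than $x_3r_3$ are visibly independent, and for $k=2$ all six are independent by the surjectivity just noted.

The components of $B(z)x$ lie in the first kernel, and $f_1$ lies in the second by (\ref{eq:f1}). Consequently
$$f(x,y)=Q(y_3x,\,r(x,z))$$
for some quadratic form $Q(u,r)$. Now set $y_3=1$ and let $x,z$ vary. If $k=2$, the arguments of $Q$ fill a dense subset of $\mathbb R^5$. Thus $Q$ is positive semidefinite, and $f$ is a sum of squares. If $k=1$, they fill a dense subset of the cone $u\cdot r=0$ in $\mathbb R^6$. By Lemma~\ref{lem:finsler}, some form $Q-\lambda\,u\cdot r$ is positive semidefinite. Since $y_3x\cdot r(x,z)\equiv0$, the form $f$ is again a sum of squares.
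\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:square}]
Let $P=\det T=c^2$, where $c$ is a cubic form. If $c$ is zero or reducible, then it vanishes on a plane and Theorem~\ref{th:plane} applies. Assume that $c$ is irreducible and that $f$ is not extremal, say $f(x,y)\geq(s(y)\cdot x)^2$ with $s\neq0$. With $q$ as in Lemma~\ref{lem:det}, we have $0\leq q\leq c^2$, exactly as in (\ref{eq:between}).

Having odd degree, $c$ has a zero on every line of the real projective plane, and so it has infinitely many real projective zeros. By B\'ezout's theorem, $c$ divides every form that vanishes at all of them. In particular $q=ch$ for a cubic form $h$. These zeros are minima of $q$, so $h\nabla c=\nabla q=0$ there, and $c$ divides each $h\,\partial_ic$. Some $\partial_ic$ is a nonzero quadratic form, hence $c$ divides $h$. Thus $q=\alpha P$ for a constant $\alpha$.

As in \cite{HM}, we now subtract the multiple of the square that makes the determinant vanish. On the dense set where $P>0$, the matrix $T$ is positive definite and $s^TT^{-1}s=\alpha$. Hence $\alpha>0$, and the Cauchy--Schwarz inequality gives $(s\cdot x)^2\leq\alpha\,x^TTx$. The form
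$$g(x,y)=f(x,y)-\alpha^{-1}(s(y)\cdot x)^2$$
is therefore nonnegative. By (\ref{eq:update}) its acoustic determinant is $P-q/\alpha\equiv0$. Theorem~\ref{th:plane} shows that $g$ is polyconvex, and hence so is $f$.
\end{proof}

\end{document}
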